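\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Htwo}{\dot{H}^2(\Omega)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Uniqueness of the nonlinearity parameter]
{On the uniqueness of the nonlinearity parameter in the Westervelt equation from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35K59, 35L72}
\keywords{Westervelt equation, nonlinearity parameter tomography, global uniqueness, single measurement, Carleman estimate}

\begin{document}

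\begin{abstract}
We study the recovery of the space dependent nonlinearity coefficient $\kappa$ in the strongly damped Westervelt equation from the time trace generated by one excitation. Kaltenbacher and Rundell proved injectivity of the linearisation at $\kappa=0$ and left the nonlinear problem open. For their excitations and observation sets we prove uniqueness in all of $L^\infty$, from data on an arbitrarily short time interval, provided the excitation is switched on more flatly than every $e^{-a/t}$. This threshold is sharp: at each rate $e^{-a/t}$ we construct two coefficients with equal data, although the linearisation is injective. For smooth compactly supported coefficients and observations on a piece of the boundary, every analytic time profile gives uniqueness as well. Finally, if the excitation need not be separable, the spectral condition on the observation set can be dropped. A generic source in an arbitrarily small region, recorded at any one point, determines every bounded $\kappa$. We also give an explicit smooth source with this property.
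\end{abstract}

\maketitle

\section{Introduction}
Ultrasound of high intensity is distorted on its way through tissue. The strength of this effect, which is measured by the ratio $B/A$, varies from one type of tissue to another, and nonlinearity parameter tomography aims at turning this variation into an image, see, e.g., \cite{Bjorno,Ichida}. In mathematical terms, one has to find the coefficient of the nonlinear term in a wave equation from pressure recordings. The question we address is whether one experiment suffices to determine it.

\subsubsection*{The model}
The acoustic pressure $p$ is taken to obey the Westervelt equation \cite{Westervelt}
\begin{equation}\label{eqn:W}
p_{tt}+b\A p_t+c^2\A p=\kappa(x)(p^2)_{tt}+r\quad\mbox{in }Q_T=\Omega\times(0,T),\qquad p(0)=p_t(0)=0 .
\end{equation}
The constants $b,c>0$ and the excitation $r$ are known, and $\Omega\subset\mathbb{R}^d$, $d\in\{1,2,3\}$, is smooth, bounded and connected. The operator $\A$ is $-\triangle$ with, on each component of $\partial\Omega$, either the Dirichlet condition or an impedance condition $\partial_\nu p+\alpha p=0$ with a constant $\alpha\geq0$. As in \cite{KR21} we exclude the pure Neumann problem, so that $\A$ is positive definite.

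\subsubsection*{The inverse problem}
Given a set of receivers $\Sigma\subseteq\overline\Omega$, we wish to recover $\kappa\in L^\infty(\Omega)$ from
\[
F(\kappa)=p|_{\Sigma\times(0,T)} .
\]
Kaltenbacher and Rundell \cite{KR21} use excitations of the form
\begin{equation}\label{eqn:r}
r=f\beta''+\A f\,(c^2\beta+b\beta'),\qquad f\in\mathcal{D}(\A),\quad f\neq0\mbox{ a.e.},
\end{equation}
for which the solution with $\kappa=0$ is $f(x)\beta(t)$; we call them separable. They impose a rank condition on $\Sigma$ which is equivalent to
\begin{equation}\label{eqn:Sigma}
\mbox{no eigenfunction of $\A$ vanishes on all of $\Sigma$.}
\end{equation}
This holds, for instance, for any open piece of the impedance boundary, and it may hold for a single point. With a further condition on the Laplace transform of $(\beta^2)''$, they show in \cite[Theorem 3.1]{KR21} that the derivative $F'(0)$ is injective. Injectivity of $F$ itself is left open there. Since the problem is severely ill-posed, even local injectivity cannot be read off from the Inverse Function Theorem.

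Section \ref{sec:forward} collects what we need on the forward problem. Section \ref{sec:sep} treats the excitations \eqref{eqn:r}, where the answer turns out to depend on how $\beta$ is switched on. Theorem \ref{th:flat} states that under \eqref{eqn:Sigma} the map $F$ is globally injective, however small $T$ is, if
\begin{equation}\label{eqn:flat}
\B(t):=\int_0^t\beta^2\,d\tau>0\ \mbox{ for }t>0\qquad\mbox{and}\qquad\liminf_{t\to0}\,t\log\B(t)=-\infty .
\end{equation}
This condition is generic, and any nontrivial waveform meets it after multiplication by $e^{-(\varepsilon/t)^2}$. Theorem \ref{th:counter} shows that uniqueness can fail when $-\infty$ is replaced by any finite negative number. In particular, injectivity of $F'(0)$ does not imply that of $F$. Profiles such as $\beta(t)=t$, the example in \cite{KR21}, are covered by Theorem \ref{th:analytic}, which gives uniqueness in $C_c^\infty(\Omega)$ from boundary data for every analytic $\beta$. In Section \ref{sec:point} we dispense with both \eqref{eqn:r} and \eqref{eqn:Sigma}. By Theorem \ref{th:point}, one generic source in a prescribed open set and one receiver at an arbitrary point determine every $\kappa\in L^\infty(\Omega)$.

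To our knowledge, the earlier results for the Westervelt equation with finitely many excitations all concern linearisations; see \cite{KR22} for fractional damping and \cite{KR23,RK26} for several unknown coefficients. For the third order Jordan--Moore--Gibson--Thompson model, Kaltenbacher has obtained local uniqueness from one source, cf.\ \cite{K23} and the survey \cite{K26}. Global uniqueness is known when a whole Dirichlet-to-Neumann type map is given. This is due to Acosta, Uhlmann and Zhai \cite{AUZ} without damping, to Li and Zhang \cite{LZ} with strong damping, and to Acosta and Palacios \cite{AP} for periodic solutions.

We also point to Salo and Tzou \cite{ST}, who recover the nonlinearity in an elliptic equation from observations at one point, using infinitely many inputs and higher order linearisation in the spirit of \cite{KLU}. The idea of merging many inputs into one, which we use in Section \ref{sec:point}, is familiar from control theory \cite{Sussmann} and from linear parabolic problems \cite{CY}; see also \cite{Random} for single random measurements, with an application to a semilinear elliptic equation. Further sources of ideas are named where they are used.

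\section{Analysis of the forward problem}\label{sec:forward}

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and equip $\Htwo=\mathcal{D}(\A)\subset C(\overline\Omega)$ with the norm $\|\A u\|$. Functions of time are extended by zero to $t<0$. The symbols $I$, $*$ and $\hat{\ }$ stand for integration from $0$ to $t$, convolution in time and the Laplace transform. Constants $C$ may depend on the coefficients, excitations and solutions under consideration. We may always decrease $T$, and so assume $T\leq1$.

\subsection{Well-definedness}\label{sec:welldef}
Let $L=\partial_t^2+b\A\partial_t+c^2\A$ and
\[
\gamma=\frac{c^2}{b},\qquad m(s)=\frac{s^2}{c^2+bs},\qquad R(s)=\frac{1}{c^2+bs}\,(m(s)+\A)^{-1}.
\]
Denote by $e_\lambda$ the solution of $e''+b\lambda e'+c^2\lambda e=0$, $e(0)=0$, $e'(0)=1$. For large $\lambda$ the characteristic roots $s_\pm$ are real and negative with $s_+\to-\gamma$ and $s_-/\lambda\to-b$, and $e_\lambda=(e^{s_+t}-e^{s_-t})/(s_+-s_-)$. For bounded $\lambda$ we can use the differential equation directly. Hence, uniformly in $\lambda\geq0$,
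\begin{equation}\label{eqn:e}
|\lambda e_\lambda(t)|\leq Ce^{C|t|}\quad(\re t\geq0),\qquad \int_0^t|e_\lambda''|\,d\tau\leq C\min\{1,\lambda t\}\quad(0\leq t\leq1).
\end{equation}
So $E(t)=e_{\A}(t):L^2(\Omega)\to\Htwo$ is holomorphic in $\re t>0$, has norm at most $Ce^{C|t|}$, and $\hat E=R$. We work in the space
\[
V_T=\{u\in H^2(0,T;L^2(\Omega))\cap H^1(0,T;\Htwo)\,:\,u(0)=u_t(0)=0\}
\]
with norm $\|u_{tt}\|_{L^2(Q_T)}+\|\A u_t\|_{L^2(Q_T)}$. The Cauchy--Schwarz inequality and the product rule give
\begin{equation}\label{eqn:bil}
\sup_{t\leq T}\bigl(\|u_t\|+\|\A u\|\bigr)\leq\sqrt T\,\|u\|_{V_T},\qquad
\|(uv)_{tt}\|_{L^2(Q_T)}\leq C\sqrt T\,\|u\|_{V_T}\|v\|_{V_T}.
\end{equation}

\begin{lemma}\label{lem:lin}
For $g\in L^2(Q_T)$ the equation $Lu=g$ has the unique solution $u=L^{-1}g=E*g$ in $V_T$, and $\|u\|_{V_T}\leq C\|g\|_{L^2(Q_T)}$ with $C$ independent of $T\leq1$.
\end{lemma}
\begin{proof}
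Uniqueness and the formula follow by eigenfunction expansion. The identity
\begin{equation}\label{eqn:m}
b\,m(s)=(s+\gamma)+\frac{\gamma^2}{s+\gamma}-2\gamma
\end{equation}
shows that $\re m(s)\geq0$ for $\re s\geq\gamma$. There $s^2R(s)$ and $bs\A R(s)$ have norm at most one on $L^2(\Omega)$. We extend $g$ by zero and apply Plancherel's theorem.
\end{proof}

If $z\in V_T$ solves $Lz=\Phi_{tt}$ with $\Phi\in H^2(0,T;L^2(\Omega))$ and $\Phi(0)=\Phi_t(0)=0$, then two integrations and the lemma yield
\begin{equation}\label{eqn:int}
LI^2z=z+b\A Iz+c^2\A I^2z=\Phi,\qquad\|z\|_{L^2(Q_t)}\leq C\|\Phi\|_{L^2(Q_t)}\quad(t\leq T).
\end{equation}

By a solution of \eqref{eqn:W} with $r\in L^2(Q_T)$ we mean $p=p_0+z$, where $p_0=L^{-1}r$, $z\in V_T$ and
\begin{equation}\label{eqn:z}
z=L^{-1}\bigl(\kappa((p_0+z)^2)_{tt}\bigr).
\end{equation}
In the case \eqref{eqn:r} with $\beta\in H^2(0,T)$ and $\beta(0)=\beta'(0)=0$ we have $p_0=f\beta$. In order to include $\beta(t)=t$, we also admit $p_0=f\beta$ with $\beta'(0)\neq0$ in Sections \ref{sec:complex} and \ref{sec:analytic}. This amounts to the initial condition $p_t(0)=\beta'(0)f$. In all cases $\|(p_0z)_{tt}\|_{L^2(Q_T)}\leq C\sqrt T\|z\|_{V_T}$. So for any $\kappa\in L^\infty(\Omega)$ and any given radius, the right hand side of \eqref{eqn:z} is a contraction of the ball of that radius in $V_T$ once $T$ is small. Thus a solution exists and is unique near $t=0$, and no smallness of $\kappa$ is required.

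From now on $p_1,p_2$ are solutions with the same excitation and with coefficients $\kappa_1,\kappa_2$, and
\[
h=\kappa_1-\kappa_2,\qquad v=p_1-p_2 .
\]
The statement $F(\kappa_1)=F(\kappa_2)$ means that $v=0$ on $\Sigma\times(0,T)$ for some $T>0$.

\subsection{Continuation to complex time}\label{sec:complex}
The next result is only needed in Section \ref{sec:analytic}. Let $\D_\sigma=\{t\in\mathbb{C}:\re(1/t)>\sigma\}$, which is the disc with diameter $(0,1/\sigma)$.

\begin{proposition}\label{prop:disc}
Let $\kappa\in C_c^\infty(\Omega)$ and $p_0=f\beta$, where $f\in\Htwo\cap C^\infty(\Omega)$ and $\beta=\beta_nt^n+O(t^{n+1})$, $n\geq1$, is analytic near $0$. For every $k$ there is $\sigma>0$ such that $p$ extends from small positive $t$ to a holomorphic map $\D_\sigma\to\Htwo$ with bounded derivatives up to order $k$. Moreover $p=f\beta+\beta_n^2\kappa f^2t^{2n}+O(|t|^{2n+1})$.
\end{proposition}
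\begin{proof}
Insert $z=\sum_{j\geq2}z_jt^j$ into the equation in \eqref{eqn:int} with $\Phi=\kappa(f\beta+z)^2$. This determines $z_j\in C_c^\infty(\Omega)$ recursively, with $z_j=0$ for $j<2n$ and $z_{2n}=\beta_n^2\kappa f^2$. Fix $N\geq2k+2n+3$ and put $P=f\beta+\sum_{j\leq N}z_jt^j$. The residual $\rho=\kappa(P^2)_{tt}-L(P-f\beta)$ is holomorphic near $0$ and of order $|t|^{N-1}$. For small $t>0$, the function $y(\tau)=(p-P)(t\tau)$ lies in $V_1$ and solves
\begin{equation}\label{eqn:y}
L_ty:=y''+bt\A y'+c^2t^2\A y=t^2\rho(t\tau)+\kappa\bigl(2P(t\tau)y+y^2\bigr)''.
\end{equation}
We solve this equation for all $t\in\D_\sigma$, with $\sigma$ large. The symbol of $L_t$ is $(s+\gamma t)(\tilde m+bt\lambda)$, where $\tilde m=s^2/(s+\gamma t)$ has positive real part for $\re s\geq1$. The angle between $\tilde m$ and $t$ is therefore at most $\frac\pi2+|\arg t|$, so that
\[
|\tilde m+bt\lambda|\geq\frac{\re t}{|t|}\max\{|\tilde m|,b|t|\lambda\}\geq\sigma|t|\max\{|\tilde m|,b|t|\lambda\}.
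\]
As in Lemma \ref{lem:lin}, $L_t:V_1\to L^2(Q_1)$ is an isomorphism, and $y=L_t^{-1}g$ satisfies
\[
\|y''\|_{L^2(Q_1)}\leq C(\sigma|t|)^{-1}\|g\|_{L^2(Q_1)},\qquad\|y\|_{V_1}\leq C|t|^{-2}\|g\|_{L^2(Q_1)},
\]
with $C$ independent of $\sigma$. The function $P(t\tau)$ and its first two $\tau$ derivatives are $O(|t|)$ in $L^\infty$, hence $\|(P(t\tau)y)''\|_{L^2(Q_1)}\leq C|t|\|y''\|_{L^2(Q_1)}$. Regard the right hand side of \eqref{eqn:y} as a function of $g$ on the ball $\|g\|_{L^2(Q_1)}\leq|t|^N$. It is $O(|t|^{N+1})$ at $g=0$ and, by \eqref{eqn:bil}, has Lipschitz constant $C(\sigma^{-1}+|t|^{N-4})$. For large $\sigma$ it is thus a contraction of this ball.

The iterates starting from $g=0$ are holomorphic in $t$ and converge uniformly. By local uniqueness, the value $y(1)$ of the limit continues $(p-P)(t)$ to $\D_\sigma$, and it is $O(|t|^{N-2})$ in $\Htwo$. Each $t\in\D_{\sigma+1}$ is the centre of a disc of radius $|t|^2/2$ inside $\D_\sigma$. By Cauchy's estimate the $j$th derivative of $p-P$ is $O(|t|^{N-2-2j})$ on $\D_{\sigma+1}$.
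\end{proof}

\section{Uniqueness and non-uniqueness for separable excitations}\label{sec:sep}

\subsection{Flat onset}\label{sec:flat}
The idea is that for equal data, the quadratic part of the response has to be cancelled by terms of higher order. Under \eqref{eqn:flat} these are smaller than a nonzero holomorphic function can be. A similar use of exponential decay is made in the local Borg--Marchenko theorem, cf.\ \cite{Bennewitz}. We need the following standard fact.

\begin{lemma}\label{lem:decay}
Let $\Psi\not\equiv0$ be bounded and holomorphic in $\re\mu>0$, and let $\theta>1$. Then there is $C$ such that $\max_{[\varrho,\theta\varrho]}|\Psi|\geq e^{-C\varrho}$ for all $\varrho\geq1$.
\end{lemma}
\begin{proof}
Normalise to $|\Psi|\leq1$ and pick $\mu_0\in(0,\frac12)$ with $\Psi(\mu_0)\neq0$. Let $\varpi$ be the harmonic measure of $[1,\theta]$ in the half plane slit along this segment. By Hopf's lemma $\varpi(\mu)\geq c_0\mu$ on $(0,\frac12)$ for some $c_0>0$. The two constants theorem for $\Psi(\varrho\,\cdot)$ gives $\log|\Psi(\mu_0)|\leq(c_0\mu_0/\varrho)\log\max_{[\varrho,\theta\varrho]}|\Psi|$.
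\end{proof}

Assume \eqref{eqn:r}, \eqref{eqn:Sigma} and \eqref{eqn:flat}, with $\beta\in H^2(0,T)$ and $\beta(0)=\beta'(0)=0$. We suppose that $F(\kappa_1)=F(\kappa_2)$ and $h\neq0$, and derive a contradiction. By \eqref{eqn:int},
\begin{equation}\label{eqn:N}
LI^2v=hf^2\beta^2+N,\qquad N=\kappa_1(p_1^2-p_0^2)-\kappa_2(p_2^2-p_0^2).
\end{equation}

We first bound $N$ in terms of $\B$ alone. Interpolation between $L^2$ and $H^2$ on $(-\infty,t)$ gives $\|\beta\|_{L^\infty(0,t)}\leq C\B(t)^{3/8}$. For $z=p_j-p_0$, estimate \eqref{eqn:int} gives
\[
\|z\|_{L^2(Q_t)}\leq C\|\beta\|_{L^\infty(0,t)}\B(t)^{1/2}+C\|z\|_{L^\infty(Q_t)}\|z\|_{L^2(Q_t)}.
\]
We take $T$ so small that the last term can be absorbed and $\B(T)\leq1$. Then $\|z\|_{L^2(Q_t)}\leq C\B(t)^{7/8}$, and so $\int_0^t\|p_0z\|\,d\tau\leq C\B(t)^{11/8}$. Agmon's inequality $\|z\|_{L^\infty(\Omega)}\leq C\|z\|^{1/4}\|\A z\|^{3/4}$ and \eqref{eqn:bil} give $\|z^2\|\leq C\|z\|^{5/4}$, hence $\int_0^t\|z^2\|\,d\tau\leq C\|z\|_{L^2(Q_t)}^{5/4}$. Altogether
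\begin{equation}\label{eqn:Nest}
\int_0^t\|N\|\,d\tau\leq C\B(t)^q,\qquad q=\tfrac{35}{32}>1 .
\end{equation}

Extend $\beta^2$ and $N$ by zero to $t>T$, so that \eqref{eqn:Nest} holds for all $t$, and set for $s>0$
\[
M(s)=\int_0^Te^{-st}\beta^2\,dt=s\hat{\B}(s),\qquad\ell(s)=-\frac1s\log M(s).
\]
The measure $\beta^2dt$ has mass at most one, so $\ell$ is nonnegative and, by H\"older's inequality, nonincreasing. Since $M(s)\geq e^{-st}\B(t)$ and $\B(t)>0$ for every $t>0$, we have $\ell(s)\to0$ as $s\to\infty$. Using $\B(t)\leq e^{st/q}M(s/q)$ on the factor $\B^{q-1}$, we get from \eqref{eqn:Nest}
\begin{equation}\label{eqn:Nhat}
\|\hat N(s)\|\leq Cs\int_0^\infty e^{-st}\B(t)^q\,dt\leq CM(s/q)^q=Ce^{-s\ell(s/q)}.
\end{equation}

Next we use the data. As $hf^2\neq0$, its projection onto some eigenspace of $\A$ is nonzero. By \eqref{eqn:Sigma} this projection does not vanish at some $x_0\in\Sigma$. The meromorphic function
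\[
\Psi(\mu)=\bigl((\mu^2+\A)^{-1}(hf^2)\bigr)(x_0)
\]
therefore has a pole and is not identically zero. For $\re\mu\geq1$ and $\lambda\geq0$ we have $|\mu^2+\lambda|=|\mu+i\sqrt\lambda|\,|\mu-i\sqrt\lambda|\geq1$, whence
\begin{equation}\label{eqn:res}
\lambda/|\mu^2+\lambda|\leq1+|\mu|^2 .
\end{equation}
So Lemma \ref{lem:decay} applies to $\Psi(\mu+1)/(\mu+1)^2$. Put $\theta=\sqrt q$ and use the lemma with ratio $\theta^{1/4}$. Since $\sqrt{m(s)}\sim\sqrt{s/b}$, we find that for all large $S$
\begin{equation}\label{eqn:lower}
|\Psi(\sqrt{m(s)})|\geq e^{-C\sqrt S}\quad\mbox{for some }s\in[S,\theta S].
\end{equation}
On the other hand, $(E*(hf^2\beta^2+N))(x_0,t)$ grows at most exponentially, and by \eqref{eqn:N} it vanishes for $t<T$. Its Laplace transform is thus $O(e^{-sT})$. Multiplying by $c^2+bs$, we obtain for large $s$
\begin{equation}\label{eqn:upper}
|\Psi(\sqrt{m(s)})|\,M(s)\leq C\|\hat N(s)\|+Cse^{-sT}.
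\end{equation}
By \eqref{eqn:Nhat} and $\ell\to0$, this gives $|\Psi(\sqrt{m(s)})|\leq Ce^{-s(\ell(s/q)-\ell(s))}$. For the point $s$ in \eqref{eqn:lower} we have $s/q\leq S/\theta$ and $s\geq S$, so that
\[
\ell(S/\theta)-\ell(S)\leq\ell(s/q)-\ell(s)\leq CS^{-1/2}.
\]
We add these inequalities for $\theta S,\theta^2S,\ldots$ in place of $S$ and arrive at $\ell(S)\leq C_1S^{-1/2}$ for all large $S$, with some $C_1>0$. Hence
\[
e^{-C_1\sqrt S}\leq M(S)\leq\B(t)+e^{-St}.
\]
The choice $S=(2C_1/t)^2$ shows that $\B(t)\geq\frac12e^{-2C_1^2/t}$ for all small $t$. This contradicts \eqref{eqn:flat}, and we have proved the following.

\begin{theorem}\label{th:flat}
Let $r$ be given by \eqref{eqn:r}, where $\beta\in H^2(0,T)$ satisfies $\beta(0)=\beta'(0)=0$ and \eqref{eqn:flat}, and let $\Sigma$ satisfy \eqref{eqn:Sigma}. If $\kappa_1,\kappa_2\in L^\infty(\Omega)$ and $F(\kappa_1)=F(\kappa_2)$, then $\kappa_1=\kappa_2$ a.e.
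\end{theorem}

\begin{remark}
Condition \eqref{eqn:flat} holds on a dense $G_\delta$ subset of $\{\beta\in H^2(0,T):\beta(0)=\beta'(0)=0\}$. Indeed, the sets $\{\B(T/n)>0\}$ and $\{\B(t)<e^{-n/t}\mbox{ for some }t<T/n\}$ are open and dense for each $n$; the second contains all $\beta$ that vanish near $0$.
\end{remark}

\begin{remark}\label{rem:lin}
The equation $F'(0)h=0$ corresponds to $N=0$. Then \eqref{eqn:lower}, \eqref{eqn:upper} and $\ell\to0$ already force $h=0$. So under \eqref{eqn:r} and \eqref{eqn:Sigma}, $F'(0)$ is injective on every time interval as soon as $\B(t)>0$ for $t>0$. The condition on the Laplace transform of $(\beta^2)''$ in \cite{KR21} is not needed.
\end{remark}

\subsection{Sharpness}\label{sec:counter}
We now construct two coefficients with equal data and $\beta\asymp te^{-a/t}$, where $\asymp$ means that the quotient lies between two positive constants. The cubic response produced at the receiver will cancel a quadratic response that arrives from a distance $D$. This leads to a perturbation of a Volterra equation $\beta^3=k*\beta^2$; equations of this kind are known to admit nontrivial solutions, cf.\ \cite{Gripenberg}.

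Let $\Omega=(0,\Lambda)$ with Dirichlet conditions, $x_0\in\Omega$ and $0<a\leq\operatorname{dist}(x_0,\partial\Omega)^2/(4b)$. Put
\[
\sqrt\delta=\sqrt{3a}-\sqrt{2a},\qquad D=2\sqrt{b\delta},\qquad y=x-x_0,
\]
so that $3D<\operatorname{dist}(x_0,\partial\Omega)$. Take an even function $0\leq\chi\in C_c^\infty(-3D,3D)$ with $\chi=1$ on $[-2D,2D]$, and define
\[
h=\chi(y)\bigl(y-\tfrac16(|y|-D)_+^3\bigr),\qquad\kappa_2=\bar\kappa\chi(y),\qquad\kappa_1=\kappa_2+h,
\]
with a constant $\bar\kappa$ so large that $\kappa_1\geq0$. All functions of $x$ are extended to be odd and $2\Lambda$-periodic. We choose $f$ with a smooth extension, positive in $\Omega$ and equal to one for $|y|\leq3D$. It remains to find $\beta$.

We start by expanding the solution in powers of $\beta$. For $u=\sum_{n\in\mathbb{Z}}u_n(t)e^{i\pi nx/\Lambda}$ let
\[
[u]_t=\sum_n(1+|n|)^2|u_n|_t,\qquad|\phi|_t=\|\phi\|_{L^\infty(0,t)}.
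\]
This norm is submultiplicative and controls $u_{xx}$ pointwise. The map $\K:\Phi\mapsto z$ defined by \eqref{eqn:int} acts by $z_n=\Phi_n+e_{\lambda_n}''*\Phi_n$, where $\lambda_n=(\pi n/\Lambda)^2$. By \eqref{eqn:e} it is bounded in this norm, uniformly for $t\leq1$. If $\psi(x)$ has Fourier coefficients $O(n^{-4})$, as $\kappa_jf^2$ and $\kappa_j^2f^3$ do, then also
\begin{equation}\label{eqn:local}
[\K(\psi\phi)-\psi\phi]_t\leq C\sum_{n\geq1}n^{-2}\min\{1,n^2t\}\,|\phi|_t\leq C\sqrt t\,|\phi|_t .
\end{equation}
For $\kappa\in\{\kappa_1,\kappa_2\}$ define multilinear maps by $Z_1(\phi)=f\phi$ and
\[
Z_l(\phi_1,\ldots,\phi_l)=\sum_{i=1}^{l-1}\K\bigl(\kappa\,Z_i(\phi_1,\ldots,\phi_i)\,Z_{l-i}(\phi_{i+1},\ldots,\phi_l)\bigr).
\]
As the Catalan numbers grow exponentially, $[Z_l]_t\leq C^l\prod_i|\phi_i|_t$. So $p=\sum_lZ_l(\beta,\ldots,\beta)$ solves $p=f\beta+\K(\kappa p^2)$ when $|\beta|_T$ is small. Since $\K$ is a convolution in time, Leibniz' rule applies to each $Z_l$. If $\beta$, extended by zero, is $C^2$, it follows that $p$ solves \eqref{eqn:W}, \eqref{eqn:r}.

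Two applications of \eqref{eqn:local} give $[Z_3-2\kappa^2f^3\phi_1\phi_2\phi_3]_t\leq C\sqrt t\prod_i|\phi_i|_t$. Near $x_0$ we have $f=1$, $h=y$ and $\kappa_1^2-\kappa_2^2=2\bar\kappa y+y^2$. Therefore
\begin{equation}\label{eqn:vxx}
\tfrac14v_{xx}(x_0,\cdot)=\beta^3-k*\beta^2-\mathcal{N}(\beta),\qquad
k=\tfrac14\sum_n\lambda_nh_ne^{i\pi nx_0/\Lambda}e_{\lambda_n}''\in L^1(0,1).
\end{equation}
Here $\mathcal{N}(\beta)=\sum_{l\geq3}\mathcal{N}_l(\beta,\ldots,\beta)$, with multilinear maps that obey Leibniz' rule and
\begin{equation}\label{eqn:Nl}
|\mathcal{N}_3|_t\leq C\sqrt t\prod_i|\phi_i|_t,\qquad|\mathcal{N}_l|_t\leq C^l\prod_i|\phi_i|_t\quad(l\geq4).
\end{equation}

Next we determine the behaviour of $k$ at $t=0$. The transform of $e_\lambda''$ is $-\lambda/(m+\lambda)$, and $h(x_0)=h''(x_0)=0$. Hence, with $\mu^2=m(s)$ and $\re\mu\geq1$,
\[
4\hat k(s)=-m^2\bigl((m+\A)^{-1}h\bigr)(x_0)=-\frac{\mu^3}{2}\int_{\mathbb{R}}e^{-\mu|y|}h\,dy
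=\frac{e^{-\mu D}}{\mu}+O\bigl(|\mu|^3e^{-2D\re\mu}\bigr),
\]
because the odd term $y$ does not contribute to the integral over $|y|\leq2D$. For small $t$ we invert along the parabola $s=b\zeta^2$, $\zeta=D/(2bt)+i\eta$, $\eta\in\mathbb{R}$. It has all characteristic roots to its left, and \eqref{eqn:res} justifies doing this term by term. On the parabola $\mu=\zeta+O(t)$ and $st-D\zeta=-\delta/t-bt\eta^2$, so
\[
k^{(j)}(t)=\frac{b}{4\pi}\,e^{-\delta/t}\int_{\mathbb{R}}s^je^{-bt\eta^2}(1+O(t))\,d\eta+O(e^{-2\delta/t}).
\]
Thus $k\asymp t^{-1/2}e^{-\delta/t}$ and $|k^{(j)}|\leq Ct^{-2j-1/2}e^{-\delta/t}$ for small $t$ and $j\leq3$. Let $w(t)=te^{-a/t}$. The function $\delta/(1-\tau)+2a/\tau$ on $(0,1)$ has the nondegenerate minimum $(\sqrt\delta+\sqrt{2a})^2=3a$. By Laplace's method, $(t^\nu e^{-\delta/t})*w^2\asymp t^{\nu+7/2}e^{-3a/t}$ for each real $\nu$. So there are $c_1,c_2>0$ such that for small $t$
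\begin{equation}\label{eqn:kw}
c_1w^3\leq k*w^2\leq c_2w^3,\qquad|k^{(j)}|*w^2\leq Ct^{-2j}w^3\quad(j\leq3).
\end{equation}

Consider now the set
\[
\mathcal{M}=\bigl\{\beta\in W^{3,\infty}(0,T)\,:\,\tfrac12c_1w\leq\beta\leq2c_2w,\ |\beta^{(j)}|\leq M_0t^{-2j}w\mbox{ for }j=1,2,3\bigr\}.
\]
It is convex, compact in $C[0,T]$, and nonempty for large $M_0$. For small $T$ the weights $t^{-2j}w$ are increasing, and \eqref{eqn:Nl} with Leibniz' rule gives $|\mathcal{N}(\beta)^{(j)}|\leq C(M_0)\sqrt t\,t^{-2j}w^3$ for $\beta\in\mathcal{M}$, $0\leq j\leq3$. Given $M_0$, take $T$ so small that $C(M_0)\sqrt T\leq c_1^3/8$. By \eqref{eqn:kw}, the function $G=k*\beta^2+\mathcal{N}(\beta)$ then satisfies
\[
\tfrac18c_1^3w^3\leq G\leq8c_2^3w^3,\qquad|G^{(j)}|\leq Ct^{-2j}w^3\quad(j\leq3),
\]
with $C$ independent of $M_0$. Hence $|(G^{1/3})^{(j)}|\leq C't^{-2j}w$ with $C'$ independent of $M_0$, and we fix $M_0\geq C'$. The continuous map $\beta\mapsto G^{1/3}$ takes $\mathcal{M}$ into itself and has a fixed point by Schauder's theorem.

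For this $\beta$, \eqref{eqn:vxx} gives $v_{xx}(x_0,\cdot)=0$. At $x_0$, where $\kappa_1=\kappa_2=\bar\kappa$, equation \eqref{eqn:int} for $v$ reduces to $v=\bar\kappa(p_1+p_2)v$. So $v(x_0,t)=0$ for small $t$, which completes the construction.

\begin{theorem}\label{th:counter}
Let $\Omega=(0,\Lambda)$ with Dirichlet conditions, $\Sigma=\{x_0\}\subset\Omega$ and $0<a\leq\operatorname{dist}(x_0,\partial\Omega)^2/(4b)$. There are $T>0$, an excitation \eqref{eqn:r} with $f>0$ smooth and $\beta\in C^2[0,T]$, $\beta\asymp te^{-a/t}$, and nonnegative coefficients $\kappa_1\neq\kappa_2$ in $C_c^2(\Omega)$ such that $F(\kappa_1)=F(\kappa_2)$.
\end{theorem}

\begin{remark}
If $x_0/\Lambda$ is irrational, then \eqref{eqn:Sigma} holds and $F'(0)$ is injective by Remark \ref{rem:lin}. In the example $t\log\B(t)\to-2a$, and every $a>0$ occurs for large $\Lambda$. So in Theorem \ref{th:flat} the value $-\infty$ cannot be replaced by a finite bound that is independent of the geometry.
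\end{remark}

\subsection{Analytic time profiles}\label{sec:analytic}
Analytic profiles never satisfy \eqref{eqn:flat}, and we turn to the method of Bukhgeim and Klibanov \cite{BK}. For parabolic problems it usually requires the state at an interior time. With initial data and time independent coefficients one can pass to a wave equation instead \cite{Klibanov,IY}. Here the equation for $v$ has time dependent coefficients, so we derive a Carleman estimate on the circle $\partial\D_\lambda$ through $t=0$, where they act simply by multiplication. The link with a wave equation is the Borel transform in $1/t$, which has been used for nonlinear forward problems in, e.g., \cite{CT}.

In this subsection $\lambda$ is a large parameter, the origin is placed so that $|x|\geq1$ on $\Omega$, and
\[
\|y\|_\lambda^2=\int_\Omega\int_{\partial\D_\lambda}e^{\lambda|x|^2}|y|^2\,|dt|\,dx .
\]

\begin{lemma}\label{lem:carleman}
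Let $y:\D_\sigma\to H^2(\Omega)$ be holomorphic and real for real $t$. Assume that $y,y_t,y_{tt}$ are bounded and that all $y(t)$ are supported in one compact subset of $\Omega$. Then for large $\lambda$
\[
\lambda\|y\|_\lambda^2+\lambda\|ty_t\|_\lambda^2\leq C\|y_t-\triangle y\|_\lambda^2+C,
\]
with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
For $\re\zeta>\sigma$ we have $\zeta^{-1}y(1/\zeta)=y(0)\zeta^{-1}+y_t(0)\zeta^{-2}+O(|\zeta|^{-3})$. By the Paley--Wiener theorem,
\[
y(1/\zeta)=\zeta\int_0^\infty e^{-\zeta\xi}w(\xi)\,d\xi
\]
with a real function $w$ such that $e^{-\sigma\xi}\partial_\xi^jw\in L^2(0,\infty;H^2(\Omega))$ for $j\leq2$. Under this correspondence $ty_t$ becomes $\xi w_\xi$, and $y_t$ becomes $(\xi w_\xi)_\xi$. Since $|dt|=|\zeta|^{-2}|d\zeta|$, Plancherel's theorem gives
\[
\|y\|_\lambda^2=2\pi\iint e^{2\varphi}w^2,\qquad\varphi=\lambda\bigl(\tfrac12|x|^2-\xi\bigr),
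\]
and likewise for $ty_t$ and $y_t-\triangle y$. Double integrals are over $\Omega\times(0,\infty)$.

With $u=e^\varphi w$ we have $e^\varphi((\xi w_\xi)_\xi-\triangle w)=P_1u+P_2u$, where
\[
P_1u=(\xi u_\xi)_\xi-\triangle u+\lambda^2(\xi-|x|^2)u,\qquad P_2u=\lambda\bigl(2\xi u_\xi+2x\cdot\nabla u+(d+1)u\bigr).
\]
We integrate by parts. All boundary terms at $\xi=0$ contain a factor $\xi$ and vanish, so
\[
\begin{aligned}
2\iint P_1u\,P_2u&=\iint\bigl(-2\lambda\xi u_\xi^2+4\lambda|\nabla u|^2+\lambda^3(4|x|^2-2\xi)u^2\bigr),\\
\iint u\,P_1u&=\iint\bigl(-\xi u_\xi^2+|\nabla u|^2+\lambda^2(\xi-|x|^2)u^2\bigr).
\end{aligned}
\]
Together with $(P_1u)^2\geq-3\lambda uP_1u-\frac94\lambda^2u^2$, this yields
\[
\frac1{2\pi}\|y_t-\triangle y\|_\lambda^2\geq\iint\Bigl(\lambda\xi u_\xi^2+\lambda|\nabla u|^2+\bigl(\lambda^3(7|x|^2-5\xi)-\tfrac94\lambda^2\bigr)u^2\Bigr).
\]
On the bounded set $\{\xi\leq|x|^2\}$ the integrand is at least $\lambda\xi u_\xi^2+\lambda^3u^2$. Since $e^\varphi w_\xi=u_\xi+\lambda u$, this dominates a fixed positive multiple of $\lambda e^{2\varphi}(w^2+\xi^2w_\xi^2)$. On the complement we have $\xi>1$ and $2\varphi\leq-\lambda\xi$. There both the negative part of the integrand and $\lambda e^{2\varphi}(w^2+\xi^2w_\xi^2)$ have integrals at most
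\[
C\lambda^3\int_1^\infty\xi^2e^{-\lambda\xi}\bigl(\|w\|^2+\|w_\xi\|^2\bigr)\,d\xi,
\]
which stays bounded as $\lambda\to\infty$.
\end{proof}

We now assume that
\begin{equation}\label{eqn:ana}
\begin{aligned}
&\beta\not\equiv0\mbox{ is analytic near $0$, }\ \beta(0)=0,\quad f\in\Htwo\cap C^\infty(\Omega)\mbox{ has no zero in }\Omega,\\
&\Sigma\mbox{ is a nonempty relatively open subset of the impedance boundary},\\
&d=1\mbox{ or $\partial\Omega$ is connected}.
\end{aligned}
\end{equation}
Let $\kappa_1,\kappa_2\in C_c^\infty(\Omega)$ satisfy $F(\kappa_1)=F(\kappa_2)$, and let $K$ be the union of their supports. We will show that $h=0$. After rescaling time we have $b=1$.

The first step is to show that $v$ vanishes in a connected collar $O\subset\Omega\setminus K$ of a boundary component that meets $\Sigma$. Its Cauchy data vanish on $\Sigma$. So $v$, extended by zero, solves $v_{tt}-\triangle v_t-\gamma\triangle v=0$ in $O'\times(-\infty,T)$, where $O'$ is the union of $O$ and a small ball around a point of $\Sigma$. Holmgren's theorem \cite[Theorem 8.6.5]{Hormander} says that if a smooth function $\psi$ restricted to $\supp v$ has a local maximum, then the principal symbol vanishes at $d\psi$ there. In our case this means $\psi_t|\nabla\psi|^2=0$.

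Suppose that $v$ vanishes near $x_*\in O'$ for all $t<T$, and that the closed ball of radius $\varrho$ around $x_*$ lies in $O'$. For $T'<T$ consider $\psi=(\varrho-|x-x_*|)(T'-t)$ on the compact part of $\supp v$ where $|x-x_*|\leq\varrho$ and $t\leq T'$. At a positive maximum both $\psi_t$ and $\nabla\psi$ would be nonzero, which is impossible. So $v$ vanishes on the whole open ball for $t<T$. Starting outside $\overline\Omega$ and using connectedness, we get $v=0$ in $O\times(0,T)$.

Let $n$ be the order of the zero of $\beta$ at $0$ and put $J=2n+2$. By Proposition \ref{prop:disc}, $p_1$ and $p_2$ extend to some $\D_\sigma$ with $J+2$ bounded derivatives, and $v(t)=0$ in $O$ for all $t\in\D_\sigma$. If $d\geq2$, then $v$ has compact support in $\Omega$, and we set $\chi=1$, $x_1=1$. If $d=1$, we arrange that $1$ is the left endpoint of $\Omega$ and that $O$ adjoins the right one. We then pick $x_1>1$ to the left of $K$ and a smooth $\chi$ that vanishes near $1$ and equals one for $x\geq x_1$. In both cases $\chi v$ has compact support, $\chi=1$ for $|x|\geq x_1$, and $|x|>x_1$ on $K$.

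Put $W=I^2v$ and $U=W_t+\gamma W$. Then \eqref{eqn:int} becomes
\[
U_t-\triangle U=hp_2^2+\gamma W_t+\kappa_1(p_1+p_2)W_{tt}.
\]
Each time derivative $W^{(i)}$ is a linear combination of $W,U,\ldots,U^{(i-1)}$, and $p_1+p_2=O(|t|)$. Differentiating $j\leq J$ times, we thus have pointwise in $\Omega\times\D_\sigma$
\begin{equation}\label{eqn:Uj}
|(\partial_t-\triangle)U^{(j)}|\leq C\Bigl(|h|+|W|+\sum_{i\leq j}|U^{(i)}|+|t|\,|U^{(j+1)}|\Bigr).
\end{equation}
The circle $\partial\D_\lambda$ passes through $0$ and has length $\pi/\lambda$. Moreover $W(0)=0$, $W_t=U-\gamma W$, and $U^{(J-1)}(0)=(2n)!\,\beta_n^2f^2h$ by Proposition \ref{prop:disc}, where $|f|$ is bounded below on $K$. Integration along the circle for fixed $x$ therefore gives, for large $\lambda$,
\[
\|\chi W\|_\lambda\leq C\|\chi U\|_\lambda,\qquad\|h\|_\lambda\leq C\bigl(\|\chi U^{(J-1)}\|_\lambda+\|\chi U^{(J)}\|_\lambda\bigr).
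\]
We apply Lemma \ref{lem:carleman} to $\chi U^{(j)}$ and sum over $0\leq j\leq J$. For large $\lambda$ all terms coming from the right hand side of \eqref{eqn:Uj} are absorbed. The commutators $[\triangle,\chi]U^{(j)}$ are bounded in $L^2(\Omega)$ and supported in $|x|\leq x_1$. Consequently
\[
\frac\pi\lambda\int_\Omega e^{\lambda|x|^2}h^2\,dx=\|h\|_\lambda^2\leq C\sum_{j\leq J}\|\chi U^{(j)}\|_\lambda^2\leq Ce^{\lambda x_1^2}.
\]
Since $|x|>x_1$ on the compact set $K$, letting $\lambda\to\infty$ gives $h=0$. This proves the following.

\begin{theorem}\label{th:analytic}
Let $r$ be given by \eqref{eqn:r}, with $p_t(0)=\beta'(0)f$, and assume \eqref{eqn:ana}. If $\kappa_1,\kappa_2\in C_c^\infty(\Omega)$ and $F(\kappa_1)=F(\kappa_2)$, then $\kappa_1=\kappa_2$.
\end{theorem}

\section{Uniqueness from a localised source and one receiver}\label{sec:point}

We return to bounded coefficients. Let $\omega\subseteq\Omega$ be any nonempty open set, and let $\Sigma=\{x_0\}$ with $x_0$ in $\Omega$ or on the impedance boundary. Condition \eqref{eqn:Sigma} now fails whenever $\A$ has a multiple eigenvalue or $x_0$ lies on a nodal set. The missing information will come from the interaction of two waves.

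\subsection{Completeness of products}
As in Blagoveshchenskii's identity for the wave equation, the proof of the next lemma works by doubling variables.

\begin{lemma}\label{lem:products}
Let $H\in L^2(\Omega)$ and $\lambda_*\in\mathbb{R}$. Suppose that
\begin{equation}\label{eqn:prod}
\int_\Omega H\;(\A-\zeta)^{-1}g_1\;(\A+\zeta-\lambda_*)^{-1}g_2\,dx=0
\end{equation}
for all $g_1,g_2\in L^2(\omega)$ and all $\zeta\in\mathbb{C}$ for which both resolvents exist. Then $H=0$.
\end{lemma}
\begin{proof}
Let $(\lambda_j,\phi_j)$ be a real orthonormal eigensystem of $\A$ and $H_{jk}=\int_\Omega H\phi_j\phi_k\,dx$. For real $\lambda$ let $P_\lambda$ be the projection onto $\ker(\A-\lambda)$, and put $S_\lambda=\sum_{\lambda'\neq\lambda}P_{\lambda'}/(\lambda'-\lambda)$. Eigenfunctions are analytic in $\Omega$, so none vanishes on $\omega$, and $P_\lambda$ maps $L^2(\omega)$ onto $\ker(\A-\lambda)$. The two singular Laurent coefficients of \eqref{eqn:prod} at an eigenvalue $\lambda$ give
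\[
\int_\Omega H\,P_\lambda g_1\,P_{\lambda_*-\lambda}g_2\,dx=0,\qquad
\int_\Omega H\,P_\lambda g_1\,S_{\lambda_*-\lambda}g_2\,dx=\int_\Omega H\,S_\lambda g_1\,P_{\lambda_*-\lambda}g_2\,dx.
\]
The first identity says that $H_{jk}=0$ if $\lambda_j+\lambda_k=\lambda_*$. The common value in the second one depends only on $P_\lambda g_1$ and $P_{\lambda_*-\lambda}g_2$. It therefore equals $\langle Y_\lambda,g_1\otimes g_2\rangle$ for some $Y_\lambda\in\ker(\A-\lambda)\otimes\ker(\A-\lambda_*+\lambda)$, where $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $\Omega\times\Omega$. Only finitely many $Y_\lambda$ are nonzero. Define
\[
X=\sum_{\lambda_j+\lambda_k\neq\lambda_*}\frac{H_{jk}}{\lambda_j+\lambda_k-\lambda_*}\,\phi_j\otimes\phi_k-\sum_\lambda Y_\lambda .
\]
Since $\A^{-1}$ maps $L^2(\Omega)$ boundedly into $C(\overline\Omega)$, the sum $\sum_j\lambda_j^{-2}\phi_j(x)^2$ is bounded. Hence $\sum_{j,k}\lambda_j^{-2}|H_{jk}|^2=\sum_j\lambda_j^{-2}\|H\phi_j\|^2<\infty$, and $X\in L^2(\Omega\times\Omega)$.

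Grouping the first sum according to the value of $\lambda_j$, we see that $\langle X,g_1\otimes g_2\rangle=0$ for $g_1,g_2\in L^2(\omega)$. So $X=0$ on $\omega\times\omega$. For $\psi_1,\psi_2\in C_c^\infty(\Omega)$ we have
\begin{equation}\label{eqn:X}
\langle X,(-\triangle_x-\triangle_y-\lambda_*)\psi_1\otimes\psi_2\rangle=\int_\Omega H\psi_1\psi_2\,dx .
\end{equation}
Thus $X$ solves a Helmholtz equation off the diagonal and is analytic there. The complement of the diagonal in $\Omega\times\Omega$ is connected if $d\geq2$. If $d=1$ it has two components, and both meet $\omega\times\omega$. Hence $X=0$ almost everywhere, and \eqref{eqn:X} gives $H=0$.
\end{proof}

\subsection{Choice of the excitation and uniqueness}
Fix a countable set $\mathcal{G}\subset C_c^\infty(\omega)$ that contains $0$ and is dense in $L^2(\omega)$. Let $\mathcal{P}$ be the countable family of pulses
\[
\rho(x,t)=e^{-1/t}\bigl(e^{s_1t}g_1(x)+e^{s_2t}g_2(x)\bigr),\qquad s_1,s_2\in\mathbb{Q},\quad g_1,g_2\in\mathcal{G}.
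\]
With $t_n=2^{-n}$ and $\varepsilon_n=e^{-1/t_n^2}$, we ask of $r\in L^2(\omega\times(0,T))$ that
\begin{equation}\label{eqn:U}
\mbox{for each }\rho\in\mathcal{P}:\qquad\|r-\varepsilon_n\rho(\cdot-t_n)\|_{L^2(Q_{2t_n})}<\varepsilon_n^2\quad\mbox{for infinitely many }n .
\end{equation}
For fixed $\rho$ and $n_0$, the set of $r$ that satisfy this inequality for some $n\geq n_0$ is open. It is also dense, since we may replace any $r$ by $\varepsilon_n\rho(\cdot-t_n)$ on $(0,2t_n)$. By Baire's theorem, \eqref{eqn:U} holds on a dense $G_\delta$ set.

For an explicit example, let $\rho_1,\rho_2,\ldots$ list each pulse infinitely often, choose strictly increasing integers $n_k\geq\|\rho_k\|_{C^k(\overline\Omega\times[0,k])}$, and put
\begin{equation}\label{eqn:explicit}
r=\sum_{k\geq1}\varepsilon_{n_k}\,\rho_k(\cdot-t_{n_k}).
\end{equation}
The series converges in $C^\infty$. On $(0,2t_{n_k})$ the terms before the $k$th vanish, and those after it add up to $O(n_k\varepsilon_{n_k}^4)$. So \eqref{eqn:U} holds.

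Now assume \eqref{eqn:U} and $F(\kappa_1)=F(\kappa_2)$. We first show that the quadratic response to every pulse vanishes at $x_0$ for all times. Fix $\rho\in\mathcal{P}$ and set $u=E*\rho$ and $z=E*(h(u^2)_{tt})$ on $(0,\infty)$. Let $n$ be large and as in \eqref{eqn:U}. In the norm of $V_{2t_n}$, Lemma \ref{lem:lin} and \eqref{eqn:bil} give $\|p_j\|_{V_{2t_n}}\leq C\varepsilon_n+C\sqrt{t_n}\|p_j\|_{V_{2t_n}}^2$, and then in turn
\[
p_j=O(\varepsilon_n),\qquad p_j=\varepsilon_nu(\cdot-t_n)+O(\varepsilon_n^2),\qquad v=\varepsilon_n^2z(\cdot-t_n)+O(\varepsilon_n^3).
\]
Since $v(x_0,\cdot)=0$, we conclude that
\begin{equation}\label{eqn:small}
\sup_{0<t\leq t_n}|z(x_0,t)|\leq Ce^{-1/t_n^2}\quad\mbox{for infinitely many }n .
\end{equation}

In the sector $|\arg t|<\pi/3$, each time derivative of $\rho$ is holomorphic and bounded by $Ce^{C|t|}$. The formula $(E*g)(t)=t\int_0^1E(t\tau)g(t-t\tau)\,d\tau$ shows that convolution with $E$ takes $L^2(\Omega)$ valued functions with these properties to $\Htwo$ valued ones. This applies to $u^{(j)}=E*\rho^{(j)}$ and then to $z$. Hence, for a suitable $C$,
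\[
\Psi(\mu)=e^{-Ct}z(x_0,t),\qquad t=\mu^{-2/3},
\]
is bounded and holomorphic in $\re\mu>0$. By \eqref{eqn:small} it is $O(e^{-\varrho^{4/3}})$ on $[\varrho,2\varrho]$ for a sequence $\varrho=t_n^{-3/2}\to\infty$. Lemma \ref{lem:decay} implies $z(x_0,t)=0$ for all $t>0$.

Apply this to the two pulses $e^{-1/t}e^{s_it}g_i$, with linear responses $u_i$, and to their sum. After polarisation and two integrations we get $(E*(hu_1u_2))(x_0,t)=0$ for $t>0$. For large $s_i$, dominated convergence shows that $e^{-s_it}u_i(t)$ is bounded in $\Htwo$ and tends to $R(s_i)g_i$ as $t\to\infty$. In the same way $e^{-(s_1+s_2)t}E*(hu_1u_2)$ tends to $R(s_1+s_2)(h\,R(s_1)g_1\,R(s_2)g_2)$. Define $G_\sigma\in L^2(\Omega)$ by $\int_\Omega G_\sigma\phi\,dx=((m(\sigma)+\A)^{-1}\phi)(x_0)$. We have shown that
\begin{equation}\label{eqn:triple}
\int_\Omega h\,G_{s_1+s_2}\;(m(s_1)+\A)^{-1}g_1\;(m(s_2)+\A)^{-1}g_2\,dx=0
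\end{equation}
for large rational $s_1,s_2$ and, by density, for all $g_1,g_2\in L^2(\omega)$. Let $\mathcal{Z}$ consist of $-\gamma$ and all $s$ such that $-m(s)$ is an eigenvalue of $\A$. This set is closed and countable. So the pairs with $s_1,s_2,s_1+s_2\notin\mathcal{Z}$ form a connected open subset of $\mathbb{C}^2$, on which \eqref{eqn:triple} holds by analytic continuation.

Suppose that $h\neq0$. By the strong maximum principle and Hopf's lemma, $G_0>0$ almost everywhere. So the meromorphic map $\sigma\mapsto hG_\sigma$ from $\mathbb{C}\setminus\{-\gamma\}$ to $L^2(\Omega)$ is not identically zero. Near $\sigma=-2\gamma$ it has the form $(\sigma+2\gamma)^l(H+o(1))$ with $l\in\mathbb{Z}$ and $H\neq0$. We expand at this particular point because, by \eqref{eqn:m},
\[
m(s)+m(-2\gamma-s)=-\lambda_*,\qquad\lambda_*=4c^2/b^2,
\]
does not depend on $s$. Take any $s$ with $s,-2\gamma-s\notin\mathcal{Z}$, put $s_1=s$ and $s_2=\sigma-s$ in \eqref{eqn:triple}, divide by $(\sigma+2\gamma)^l$ and let $\sigma\to-2\gamma$. The result is \eqref{eqn:prod} with $\zeta=-m(s)$. As $m$ takes every complex value, Lemma \ref{lem:products} gives $H=0$. This contradiction establishes our last result.

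\begin{theorem}\label{th:point}
Let $\omega\subseteq\Omega$ be open and nonempty, and let $r$ satisfy \eqref{eqn:U}. This holds for the smooth excitation \eqref{eqn:explicit} and for all $r$ in a dense $G_\delta$ subset of $L^2(\omega\times(0,T))$. Let $\Sigma=\{x_0\}$, where $x_0$ is any point of $\overline\Omega$ outside the Dirichlet boundary. If $\kappa_1,\kappa_2\in L^\infty(\Omega)$ and $F(\kappa_1)=F(\kappa_2)$, then $\kappa_1=\kappa_2$ a.e.\ in $\Omega$.
\end{theorem}

Note that the same excitation serves for all coefficients and all positions of the receiver, and that $\kappa$ need not be known near the source or the receiver.

\begin{remark}
Theorems \ref{th:flat} and \ref{th:point} draw on the very weak initial part of the signal, and we make no claim about stability. For separable excitations and data on an open piece of the boundary, two cases remain undecided: analytic $\beta$ with merely bounded $\kappa$, and profiles that are not analytic and violate \eqref{eqn:flat}. The counterexample of Theorem \ref{th:counter} uses an interior receiver and does not settle them.
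\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} S.~Acosta and B.~Palacios, Simultaneous determination of wave speed, diffusivity and nonlinearity in the Westervelt equation using complex time-periodic solutions, \emph{SIAM J. Appl. Math.}, \textbf{86} (2026).

\bibitem{AUZ} S.~Acosta, G.~Uhlmann and J.~Zhai, Nonlinear ultrasound imaging modeled by a Westervelt equation, \emph{SIAM J. Appl. Math.}, \textbf{82} (2022), 408--426.

\bibitem{Bennewitz} C.~Bennewitz, A proof of the local Borg--Marchenko theorem, \emph{Comm. Math. Phys.}, \textbf{218} (2001), 131--132.

\bibitem{Bjorno} L.~Bj{\o}rn{\o}, Characterization of biological media by means of their non-linearity, \emph{Ultrasonics}, \textbf{24} (1986), 254--259.

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov, Global uniqueness of a class of multidimensional inverse problems, \emph{Soviet Math. Dokl.}, \textbf{24} (1981), 244--247.

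\bibitem{CY} J.~Cheng and M.~Yamamoto, Identification of convection term in a parabolic equation with a single measurement, \emph{Nonlinear Anal.}, \textbf{50} (2002), 163--171.

\bibitem{CT} O.~Costin and S.~Tanveer, Short time existence and Borel summability in the Navier--Stokes equation in $\mathbb{R}^3$, \emph{Comm. Partial Differential Equations}, \textbf{34} (2009), 785--817.

\bibitem{Gripenberg} G.~Gripenberg, Unique solutions of some Volterra integral equations, \emph{Math. Scand.}, \textbf{48} (1981), 59--67.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd edition, Springer, Berlin, 1990.

\bibitem{Ichida} N.~Ichida, T.~Sato and M.~Linzer, Imaging the nonlinear ultrasonic parameter of a medium, \emph{Ultrasonic Imaging}, \textbf{5} (1983), 295--299.

\bibitem{IY} O.~Y. Imanuvilov and M.~Yamamoto, Inverse parabolic problems by Carleman estimates with data taken at initial or final time moment of observation, \emph{Inverse Probl. Imaging}, \textbf{18} (2024), 366--387.

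\bibitem{Random} \emph{Inverse problems with a single random measurement}, preprint, arXiv:2612.13517.

\bibitem{K23} B.~Kaltenbacher, Uniqueness of some space dependent coefficients in a wave equation of nonlinear acoustics, arXiv:2305.04110.

\bibitem{K26} B.~Kaltenbacher, On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics, arXiv:2604.06340.

\bibitem{KR21} B.~Kaltenbacher and W.~Rundell, On the identification of the nonlinearity parameter in the Westervelt equation from boundary measurements, \emph{Inverse Probl. Imaging}, \textbf{15} (2021), 865--891; arXiv:2102.07608.

\bibitem{KR22} B.~Kaltenbacher and W.~Rundell, On an inverse problem of nonlinear imaging with fractional damping, \emph{Math. Comp.}, \textbf{91} (2022), 245--276.

\bibitem{KR23} B.~Kaltenbacher and W.~Rundell, On the simultaneous reconstruction of the nonlinearity coefficient and the sound speed in the Westervelt equation, \emph{Inverse Problems}, \textbf{39} (2023), 105001.

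\bibitem{Klibanov} M.~V. Klibanov, Inverse problems and Carleman estimates, \emph{Inverse Problems}, \textbf{8} (1992), 575--596.

\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.}, \textbf{212} (2018), 781--857.

\bibitem{LZ} L.~Li and Y.~Zhang, Inverse problems for a quasilinear strongly damped wave equation arising in nonlinear acoustics, arXiv:2309.11775.

\bibitem{RK26} B.~Rainer and B.~Kaltenbacher, Multi parameter identification in the nonlinear periodic Westervelt equation, arXiv:2605.15946.

\bibitem{ST} M.~Salo and L.~Tzou, Inverse problems for semilinear elliptic PDE with measurements at a single point, arXiv:2202.05290.

\bibitem{Sussmann} H.~J. Sussmann, Single-input observability of continuous-time systems, \emph{Math. Systems Theory}, \textbf{12} (1979), 371--393.

\bibitem{Westervelt} P.~J. Westervelt, Parametric acoustic array, \emph{J. Acoust. Soc. Amer.}, \textbf{35} (1963), 535--537.

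\end{thebibliography}
\end{document}
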